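\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Tel}{\mathrm{Tel}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\suc}{\mathrm{succ}}
\DeclareMathOperator*{\colim}{colim}

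\title{Object classifiers imply local cartesian closedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an $(\infty,1)$-category with finite limits, universal finite colimits and enough object classifiers is locally cartesian closed. Thus function spaces can be built from univalent universes, much as the exponentials of an elementary topos can be built from power objects. In terms of comprehension schemes, global smallness of enough subfibrations of the canonical fibration forces local smallness. It follows that elementary $\infty$-toposes have a definition which mentions neither dependent products nor internal categories, and that Rezk's characterization of $\infty$-toposes needs universality for finite colimits only. The proof encodes an arbitrary morphism by objects and equivalences alone, with the help of a finite acyclic complex.
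\end{abstract}

\section{Introduction}

\subsection*{Function spaces from universes}

An early discovery of topos theory, going back to Kock and Mikkelsen, is that exponentials need not be postulated: a category with finite limits and power objects is locally cartesian closed \cite[Chapter IV]{mlm}. In B\'enabou's language of fibered categories \cite{benabou} this is an implication between two comprehension schemes. If the canonical fibration of a category with finite limits is well-powered, then it is locally small \cite[Sections 10 and 11]{streicher}.

In higher topos theory, the role of power objects passes to object classifiers, or univalent universes. By a theorem of Rezk they single out the $\infty$-toposes among the presentable $\infty$-categories with universal colimits \cite[Theorem 6.1.6.8]{htt}, and they are the main ingredient in the proposed definitions of an elementary $\infty$-topos. These definitions, however, all assume function spaces. Shulman \cite{shulmanblog} requires local cartesian closedness explicitly, and so does Petrowitsch in his recent proof of the internal language conjecture \cite{petrowitsch}. Rasekh \cite{rasekh} requires the universes to be internal $\infty$-categories, which builds the function spaces into the universes. The known redundancies among the axioms use dependent products to construct something else, such as finite coproducts \cite{freyrasekh} or natural numbers \cite{rasekhnno,rose,sattlerwarn}.

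Stenzel's theory of $(\infty,1)$-categorical comprehension schemes \cite{stenzel} isolates what is at stake. A fibration is \emph{globally small} if its objects are classified in the base, and \emph{locally small} if the morphisms between two given objects are. Over a left exact base it is \emph{small}, that is, represented by an internal $\infty$-category, if and only if it is both \cite[Theorem 5.15]{stenzel}. Object classifiers correspond to globally small full subfibrations of the canonical fibration, and local cartesian closedness is local smallness of the canonical fibration \cite[Propositions 7.2 and 3.24]{stenzel}. For general fibrations neither kind of smallness implies the other. Accordingly, Stenzel's description of elementary $\infty$-toposes by comprehension schemes \cite[Corollary 7.8]{stenzel} asks for a cover by small subfibrations, and he can weaken ``small'' to ``globally small'' only after assuming local smallness outright.

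We show that this assumption is superfluous as soon as finite colimits are universal. To the best of our knowledge, it was not known that object classifiers yield even cartesian closedness in this setting.

The classical proof does not carry over. It identifies a function $T\to A$ with its graph, a point of the power object of $T\times A$. In an $\infty$-category the graph is an object \emph{together with a map} to $T\times A$, and a classifier supplies the object but not the map. All it gives us are objects and equivalences. The problem is therefore to encode an arbitrary morphism, uniformly, by data of this kind.

Our encoding uses a finite complex $N$ which is acyclic but not contractible. For a map out of $N$, being constant is a property. Hence a map that cones off a family of copies of $N$, which we call a \emph{collapse}, is determined by a subobject, and collapses can be classified. Given $f\colon T\to A$, we attach an infinite sequence of copies of $N$ to $T\times A$ at every point of the graph of $f$. The resulting object $E$ has a collapse $E\to T\times A$, and a second collapse $E\to E$ which removes the first copy and shifts the others. The second has a contractible space of fixed points in each fiber of the first, so the two collapses recover the base points of the fibers. The loop spaces at these base points contain the path spaces $f(t)=a$ as retracts, and this determines $f$.

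\subsection*{Outline of the paper and main results}

Say that an $\infty$-category $\C$ has \emph{enough object classifiers} if every morphism is a pullback of a univalent morphism whose pullbacks are closed under finite limits and finite colimits in each slice of $\C$ (Definition~\ref{defclassifier}). Our main result is the following.

\begin{theorem*}[\ref{thmmain}]
Let $\C$ be an $\infty$-category with finite limits, universal finite colimits and enough object classifiers. Then $\C$ is locally cartesian closed.
\end{theorem*}

No subobject classifier, natural number object or infinite limit or colimit is assumed. The theorem shortens both the elementary and the presentable description of higher toposes.

\begin{corollary*}[\ref{corelementary}]
An $\infty$-category is an elementary $\infty$-topos in the sense of Rasekh if and only if it has finite limits, universal finite colimits, a subobject classifier and enough object classifiers.
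\end{corollary*}

\begin{corollary*}[\ref{corpresentable}]
A presentable $\infty$-category is an $\infty$-topos if and only if its finite colimits are universal and, for all sufficiently large regular cardinals $\kappa$, its relatively $\kappa$-compact morphisms have a classifying object.
\end{corollary*}

In Section~\ref{secpre} we rephrase the theorem as a representability statement in the internal language of presheaves on $\C$. In Section~\ref{sectel} we show that retracts of representable types are representable. In Section~\ref{secpaths} we prove that invertibility is definable and that homotopies between parallel maps are classified. Section~\ref{seccol} classifies collapses, and Section~\ref{secnil} constructs the shift and computes its fixed points. Section~\ref{secmain} assembles the proof and derives the corollaries.

Several ingredients have a history. The identification of acyclic maps with epimorphisms is discussed in \cite{raptis,bjr}. The complex $N$ is that of \cite[Example 2.38]{hatcher}, which is studied type-theoretically in \cite{bjr}. Splitting idempotents by telescopes is classical. The sign function of Lemma~\ref{lemsign} is modelled on the constructions of the natural numbers by Rose \cite{rose} and by Sattler and W\"arn \cite{sattlerwarn}. Section~\ref{secnil} replaces the commutation of sequential colimits with finite limits, whose type-theoretic proof \cite{svdr} uses dependent products and induction.

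\begin{notation}
We write ``$\infty$-category'' for $(\infty,1)$-category and otherwise follow \cite{htt}. Finite colimits, including the empty one, are \emph{universal} if all pullback functors preserve them. The presheaf $\infty$-category of $\C$ is $\hat\C$, and $y$ is the Yoneda embedding. In type-theoretic arguments, $X\simeq Y$ is the type of equivalences and $f\sim g$ is the type of homotopies.
\end{notation}

\section{Preliminaries on classifiers and representable types}\label{secpre}

Let $\C$ be an $\infty$-category with finite limits and finite colimits. After enlarging the set-theoretic universe we may take it to be small. Let
\[\UU=(\C_{/(\cdot)})^{\simeq}\in\hat\C\]
be the core of its canonical indexing.

\begin{definition}\label{defclassifier}
An \emph{object classifier} of $\C$ is a representable subpresheaf $U\subseteq\UU$. It is \emph{closed} if for every $C\in\C$ the full subcategory of $\C_{/C}$ spanned by $U(C)$ is closed under finite limits and finite colimits. We say that $\C$ has \emph{enough object classifiers} if every morphism of $\C$ belongs to a closed one.
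\end{definition}

Thus an object classifier is the core of a globally small, full and replete subfibration of the canonical fibration, and its generic element is a univalent morphism. Closedness is the condition used in \cite[Corollary 7.8]{stenzel}. We do not ask for closure under composition.

\emph{From now until the end of the proof of Theorem~\ref{thmmain}, we assume that finite colimits in $\C$ are universal and that $\C$ has enough object classifiers.}

\begin{lemma}\label{lemdirected}
Any finitely many morphisms of $\C$ belong to a common closed object classifier. The presheaf $\UU$ takes finite colimits in $\C$ to limits.
\end{lemma}
\begin{proof}
A closed object classifier $U$ contains the objects $1$ and $0$ of $\C_{/1}$. The resulting map $1+1\to U$ classifies a morphism $F\to1+1$ whose pullbacks along the two coprojections are $1$ and $0$. By universality, $F\to 1+1$ is the first coprojection. By symmetry, each coprojection pulls back to $1$ along itself and to $0$ along the other. By universality again, the fibers of $X_1+X_2\to1+1$ are $X_1$ and $X_2$. Hence any two morphisms $f_1,f_2$ are pullbacks of $f_1+f_2$, which gives the first statement.

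Applying this to generic morphisms shows that the closed object classifiers form a directed family with union $\UU$. Each of them is representable and so takes finite colimits to limits. Directed colimits of spaces commute with finite limits, and the second statement follows.
\end{proof}

We will argue in the internal language of the $\infty$-topos $\hat\C$, in the informal style of \cite{hott}; see \cite{shulman} for its interpretation. The presheaf $\UU$ classifies the representable natural transformations \cite[Proposition 6.10]{stenzel}, and is therefore a univalent universe in $\hat\C$, in the spirit of Awodey's natural models \cite{awodey}. We call a type \emph{representable} if it is equivalent to an element of $\UU$. This is a proposition, and in the context $y(C)$ the representable types are the objects of $\C_{/C}$.

All function types exist in $\hat\C$. The $\infty$-category $\C$ is locally cartesian closed precisely if the following holds internally:
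\begin{equation}\label{eqgoal}
\text{for all representable types $T$ and $A$, the type $A^T$ is representable.}
\end{equation}
Our assumptions translate into the following rules.

\begin{lemma}\label{lemrules}
The following hold in the internal language of $\hat\C$.
\begin{enumerate}
\item Representable types are closed under the unit type, dependent sums and identity types, and hence under finite limits.
\item Every finite diagram of representable types has a cocone with a representable vertex $P$ such that, for every representable $Y$, the type $Y^P$ is the type of cocones with vertex $Y$. We call $P$ the colimit of the diagram.
\item Families $P\to\UU$ are equivalent to compatible families over the diagram \emph{(descent)}. The total type of such a family is the colimit of the total types of its restrictions \emph{(universality)}.
\item For finitely many representable types there merely exists a subuniverse $U\subseteq\UU$ which contains them, is itself representable, and is closed under finite limits and finite colimits. In particular, $X\simeq X'$ is representable whenever $X$ and $X'$ are.
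\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to check each statement in the contexts $y(C)$, where it becomes a statement about $\C_{/C}$ and its base changes. Part 1 holds because morphisms of $\C$ compose and have diagonals. Parts 2 and 3 restate universality of finite colimits and the second half of Lemma~\ref{lemdirected}. Part 4 restates the first half. For its last claim, note that $X\simeq X'$ is an identity type of $U$.
\end{proof}

\begin{remark}\label{remcolim}
These colimits are not those of $\hat\C$. In the sequel, the symbols $0$ and $+$, the finite types $1+\dots+1$, pushouts and coequalizers always refer to Lemma~\ref{lemrules}.2. We only ever eliminate them into representable types, into representable families, or into $\UU$. By their universal property they commute with one another and with sums over a representable base. Every finite space determines a representable type, built from $1$ by the same cell attachments, and this assignment preserves finite colimits.
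\end{remark}

\section{Telescopes and retracts}\label{sectel}

We have no natural numbers at our disposal. In this section we see that the loop space of the circle is an adequate substitute for forming telescopes.

For an endomap $k$ of any type $X$, put $\Fix(k)=\sum_{x:X}(kx=x)$. Given maps $g\colon X\to Y$ and $d\colon Y\to X$, the map
\begin{equation}\label{eqroll}
\Fix(dg)\to\Fix(gd),\qquad (x,p)\mapsto(gx,\ap_g\,p)
\end{equation}
is an equivalence, because both sides are equivalent to $\sum_{x,y}(gx=y)\times(dy=x)$.

Let $S^1$ be the coequalizer of $1\rightrightarrows1$, with generating loop $\ell$. Let $Z=\Omega S^1$, write $0$ for the constant loop, and put $\suc(z)=z+1=z\cdot\ell$. Pulling the coequalizer back along the base point shows by universality that
\begin{equation}\label{eqline}
\text{the coequalizer $L$ of $\id,\suc\colon Z\rightrightarrows Z$ is contractible.}
\end{equation}
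The loop $\ell$ extends to a section of the family $x\mapsto(x=x)$ over $S^1$, so it commutes with every element of $Z$. Writing $a-z$ for $z^{-1}\cdot a$, we therefore have
\begin{equation}\label{eqarith}
(a-1)-z=(a-z)-1=a-(z+1).
\end{equation}
We will not need to know that $Z$ is a set.

A \emph{sequence} is a family of representable types $Y_z$ for $z:Z$, together with maps $Y_z\to Y_{z+1}$. These maps assemble to an endomap $s$ of $\sum_zY_z$, and we define $\colim_zY_z$ to be the coequalizer of $\id$ and $s$. This is a finite colimit. Its maps into a representable type $W$ form the type $\Fix(s^*)$, where $s^*$ is precomposition with $s$. The \emph{telescope} $\Tel(k)$ of an endomap $k$ of a representable type is the colimit of the sequence all of whose maps are $k$.

\begin{lemma}\label{lemseq}\mbox{}
\begin{enumerate}
\item If all maps of a sequence are equivalences, then so is $Y_0\to\colim_zY_z$.
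\item The maps of any sequence induce an equivalence $\colim_zY_z\to\colim_zY_{z+1}$.
\item For maps $g\colon X\to Y$ and $d\colon Y\to X$ of representable types, $g$ induces an equivalence $\Tel(dg)\to\Tel(gd)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In Part 1, the $Y_z$ descend to a family over $L$ with total type $\colim_zY_z$, and we apply \eqref{eqline}. For Parts 2 and 3 we map into a representable type and use \eqref{eqroll}. In Part 2 we apply it to the precompositions with $s$ and $\id$, after reindexing along $\suc$. In Part 3 we apply it to the precompositions with $\id\times g$ and $\suc\times d$.
\end{proof}

\begin{lemma}\label{lemretract}
Let $H$ be representable, let $R$ be any type, and let $i\colon R\to H$ and $r\colon H\to R$ satisfy $ri\sim\id$. Then the composite $R\to H\to\Tel(ir)$ of $i$ with the leg at $0$ is an equivalence. In particular, retracts of representable types are representable.
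\end{lemma}
\begin{proof}
For any type $W$, let $\mathrm{Coc}(W)$ be the type of fixed points of $(\suc\times ir)^*$ on $W^{Z\times H}$. There are two maps, natural in $W$,
\[W^{\Tel(ir)}\longrightarrow\mathrm{Coc}(W)\longleftarrow W^R.\]
The first is restriction along the colimit cocone. The second is the composite
\[W^R\to\Fix\big((\suc\times\id_R)^*\big)\simeq\Fix\big((\suc\times ri)^*\big)\simeq\mathrm{Coc}(W)\]
of the constant cocone map, the identification given by $ri\sim\id$, and the equivalence \eqref{eqroll} induced by $(\id\times r)^*$.

Suppose that $W$ is representable. Then the first map is an equivalence by definition. So is the second, because $\Fix((\suc\times\id_R)^*)\simeq(W^L)^R$ and $L$ is contractible. By naturality, both maps are also equivalences for all retracts of representable types. These include $R$ and $\Tel(ir)$, so the Yoneda argument gives an equivalence $\Tel(ir)\to R$. Its composite with the leg at $0$ is $r$, and hence the map in the statement is its inverse.
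\end{proof}

\section{Definability of invertibility and of homotopies}\label{secpaths}

In this section we obtain our first representable dependent products. For a representable proposition $P$ and a finite type $K=1+\dots+1$, let $P*K$ be the pushout of $P\leftarrow P\times K\to K$. It is contractible if $P$ holds.

\begin{lemma}\label{lemjoin}\mbox{}
\begin{enumerate}
\item For distinct $\kappa,\kappa':K$, the identity type $\kappa=\kappa$ of $P*K$ is contractible, and the identity type $\kappa=\kappa'$ is equivalent to $P$.
\item If a permutation $\alpha$ of $K$ has exactly one fixed point, then $\Fix(P*\alpha)$ is contractible.
\item Let $P_b$ be a family of representable propositions over a representable type $B$. For distinct $\kappa,\kappa'$, there are maps in both directions between $P_b$ and the identity type $(b,\kappa)=(b,\kappa')$ of $\sum_b P_b*K$.
\end{enumerate}
\end{lemma}
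\begin{proof}
Fix $\kappa$ and write $K=1+K'$ accordingly. Consider a representable family over $P*K$ whose fibers are contractible over $P$ and over $\kappa$, and are equivalent to $P$ over the elements of $K'$. By universality, its total type is the pushout of
\[P\longleftarrow P+P\times K'\longrightarrow1+P\times K'.\]
The right hand map is a pushout of $P\to1$ along the first coprojection, and this coprojection is a section of the left hand map. So the total type is contractible.

Such a family exists by descent. Having a contractible total type and a point over $\kappa$, it is the family $x\mapsto(\kappa=x)$. This proves Part 1. By Part 1, the family $x\mapsto((P*\alpha)x=x)$ is of the same kind, with $\kappa$ the fixed point of $\alpha$. This proves Part 2.

For Part 3, a path $(b,\kappa)=(b,\kappa')$ consists of a loop $\lambda$ at $b$ and a path $\lambda_*\kappa=\kappa'$. Since $\kappa$ is a section of the family, we have $\lambda_*\kappa=\kappa$, and Part 1 gives $P_b$. The converse is clear.
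\end{proof}

\begin{lemma}\label{lemforall}
If $B$ is representable and $P_b$ is a family of representable propositions over $B$, then $\prod_bP_b$ is representable. In particular, so is the proposition that a family of representable types over $B$ is fiberwise contractible, and so is the proposition that a given map of representable types is an equivalence.
\end{lemma}
\begin{proof}
Let $\tau$ be the automorphism of $X=\sum_bP_b*2$ which swaps the two elements of $2$. The type $\tau=\id$ is an identity type of $X\simeq X$ and hence representable. By Lemma~\ref{lemjoin}.3 it maps to $\prod_bP_b$. Conversely, if all $P_b$ hold, then the fibers of $X\to B$ are contractible and $\tau=\id$. The proposition $\prod_bP_b$ is therefore a retract of a representable type, and Lemma~\ref{lemretract} applies.

For the remaining claims, note that contractibility of a representable type $F$ is the representable proposition $F\simeq1$.
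\end{proof}

\begin{lemma}\label{lempaths}
Let $Y_b$ be a family of representable types over a representable type $B$, with sections $u$ and $v$. Then $\prod_b(u_b=v_b)$ is representable.
\end{lemma}
\begin{proof}
Put $X=\sum_b(u_b=u_b)$ and $X'=\sum_b(u_b=v_b)$. For an equivalence $\varphi\colon X\simeq X'$, let $g_\varphi\colon B\to B$ send $b$ to the first component of $\varphi(b,\refl)$. A homotopy $g_\varphi\sim\id$ amounts to a proof that $g_\varphi$ is an equivalence together with a path from $g_\varphi$ to $\id$ in $B\simeq B$. So by Lemma~\ref{lemforall} the type
\[D=\sum_{\varphi:X\simeq X'}(g_\varphi\sim\id)\]
is representable.

An element $(\varphi,h)$ of $D$ yields an element of $\prod_b(u_b=v_b)$, by transporting the second component of $\varphi(b,\refl)$ along $h(b)$. This map has a section, which sends $\pi$ to the equivalence $(b,\omega)\mapsto(b,\omega\cdot\pi_b)$ together with the constant homotopy. We conclude by Lemma~\ref{lemretract}.
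\end{proof}

\section{Collapses}\label{seccol}

We now classify a family of maps which are not equivalences. Let $N$ be the presentation complex of the group
\[\langle\gamma,\eta\mid\gamma^5=\eta^3,\ \eta^3=(\gamma\eta)^2\rangle,\]
pointed at its vertex. The abelianized relations have determinant $\pm1$, so $N$ is acyclic and its suspension $\Sigma N$ is contractible. The permutations $\gamma\mapsto(1\,2\,3\,4\,5)$ and $\eta\mapsto(2\,5\,4)$ satisfy the relations, so they define a five-sheeted covering of $N$. We regard $N$ as a representable type by Remark~\ref{remcolim}, and will use two facts about it.
\begin{enumerate}
\item[(N1)] For representable $Y$, the type $Y^N$ is a finite limit of copies of $Y$. The constant map inclusion $Y\to Y^N$ is an embedding, since its diagonal is $Y\to Y^{\Sigma N}$. Hence it is a representable proposition that a map $N\to Y$ is constant.
\item[(N2)] By descent, the covering gives a representable family $\mathcal K$ over $N$. Its fiber $K$ at the base point is a finite type, and transport along $\gamma$ moves an element $\kappa_0:K$ to a different element $\kappa_1$.
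\end{enumerate}

Let $E$ and $I$ be representable and let $\varphi\colon I\to E^N$ be a map. We write $E/I$ for the pushout of $I\leftarrow I\times N\to E$. By (N1), for representable $Y$ we have
\begin{equation}\label{eqquot}
Y^{E/I}\simeq\{g\colon E\to Y\mid g\circ\varphi_i\text{ is constant for all }i:I\},
\end{equation}
which is a subtype of $Y^E$. In particular, if there are maps in both directions between $I$ and $I'$ over $E^N$, then $E/I\simeq E/I'$ under $E$.

\begin{definition}
For a map $q\colon E\to E'$ of representable types, let $I_q\subseteq E^N$ be the subtype of those $\varphi$ for which $q\varphi$ is constant. We call $q$ a \emph{collapse} if the induced map $E/I_q\to E'$ is an equivalence. The subtype of collapses in $(E')^E$ is denoted by $\Col(E,E')$.
\end{definition}

\begin{lemma}\label{lemiscollapse}
For every $I\to E^N$, the projection $q\colon E\to E/I$ is a collapse.
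\end{lemma}
\begin{proof}
The map $I\to E^N$ factors through $I_q$. So a map $g\colon E\to Y$ which makes all elements of $I_q$ constant factors through $q$, by \eqref{eqquot}. Conversely, if $g$ factors through $q$, then it makes all elements of $I_q$ constant. Thus $E/I_q$ and $E/I$ have the same universal property.
\end{proof}

\begin{proposition}\label{propcol}
For representable types $E$ and $E'$, the type $\Col(E,E')$ is representable.
\end{proposition}
\begin{proof}
Fix a subuniverse $U$ as in Lemma~\ref{lemrules}.4 which contains $E$ and $E'$. Put $M=E^N$ and $LM=\Fix(\id_M)$. Consider the type $D$ of the following data.
\begin{itemize}
\item A type $X:U$ with two automorphisms $\alpha_0$ and $\alpha_1$.
\item Equivalences $\varepsilon_i\colon LM\simeq\Fix(\alpha_i)$ for $i=0,1$. They determine maps
\[s_i\colon M\to LM\xrightarrow{\varepsilon_i}\Fix(\alpha_i)\to X,\]
where the first map picks the constant loops. Hence they determine the type $I=\sum_{\varphi:M}(s_0\varphi=s_1\varphi)$ over $M$.
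\item An equivalence $\varepsilon\colon E/I\simeq E'$.
\end{itemize}
The type $D$ is representable by Lemma~\ref{lemrules}. Composing $\varepsilon$ with the projection $E\to E/I$ defines a map $D\to\Col(E,E')$, by Lemma~\ref{lemiscollapse}. By Lemma~\ref{lemretract} it suffices to construct a section.

Let $q$ be a collapse, and let $P_\varphi$ be the proposition that $q\varphi$ is constant. Put
\[X=\sum_{\varphi:M}P_\varphi*3,\qquad 3=\{0,1,2\}.\]
The type $I_q$ is the pullback of $E^N\to(E')^N\leftarrow E'$, and $X$ is the pushout of $I_q\leftarrow I_q\times3\to M\times3$. So both lie in $U$. Let $\alpha_i$ act on the fibers of $X\to M$ by the transposition of $3$ which fixes $i$.

The projection induces a map $\Fix(\alpha_i)\to LM$. Its fiber over a loop $\lambda$ at $\varphi$ is the type of fixed points of $\lambda_*\circ\alpha_i$ on $P_\varphi*3$. The transport $\lambda_*$ is induced by an endomap of the proposition $P_\varphi$, and so it is homotopic to the identity. By Lemma~\ref{lemjoin}.2 the fiber is therefore contractible. Let $\varepsilon_i$ be the inverse of the equivalence $\Fix(\alpha_i)\to LM$.

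The point $(\varphi,i)$ is a fixed point over the constant loop at $\varphi$, so $s_i(\varphi)=(\varphi,i)$. By Lemma~\ref{lemjoin}.3 there are maps in both directions between $I$ and $I_q$ over $M$. We obtain equivalences $E/I\simeq E/I_q\simeq E'$ under $E$, and take $\varepsilon$ to be their composite. This element of $D$ is mapped to $q$.
\end{proof}

\section{A locally nilpotent endomorphism}\label{secnil}

For a representable type $F$ and a pointed representable type $\Phi$, let $F\ltimes\Phi$ be the pushout of $1\leftarrow F\to F\times\Phi$. This is the wedge of $F$ copies of $\Phi$, or equivalently the smash product $(1+F)\wedge\Phi$. In spaces, the endomap of $\mathbb N\ltimes\Phi$ which discards the first copy and shifts the others has a contractible space of fixed points. The purpose of this section is to prove a substitute for that fact in $\C$.

A \emph{system} is a representable type with an endomap. A map of systems $(V,k)\to(V',k')$ is a map $g$ together with a commutative square $gk\sim k'g$. In the context $y(C)$, systems form the $\infty$-category of functors $B\mathbb N\to\C_{/C}$. So they have finite limits and universal finite colimits, computed on underlying types. We call a map of systems a \emph{stable equivalence} if each of its pullbacks along a map of systems induces an equivalence of telescopes.

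\begin{lemma}\label{lemfiller}
Let $(V_z,k_z)$ be a sequence of systems. Suppose that the square of each map $V_z\to V_{z+1}$ is equipped with a diagonal filler $V_{z+1}\to V_z$. Then $V_0\to\colim_zV_z$ is a stable equivalence.
\end{lemma}
\begin{proof}
Consider first a single map $g\colon(V,k)\to(V',k')$. A filler $d$ of its square identifies $g$ with the canonical map $(V,dg)\to(V',gd)$. So $g$ induces an equivalence of telescopes by Lemma~\ref{lemseq}.3. A filler is the same as a factorization through $1$, for each $v':V'$, of the map of fibers $g^{-1}(v')\to g^{-1}(k'v')$ induced by $k$. In this form it is plain that every pullback of $g$ inherits a filler.

Now let $W\to\colim_zV_z$ be a map of systems, and let $W_z$ be its pullback to $V_z$. By universality $W\simeq\colim_zW_z$. As colimits commute, the telescope of $W$ is the colimit of the telescopes of the $W_z$. The maps $W_z\to W_{z+1}$ have fillers and so induce equivalences of telescopes. By Lemma~\ref{lemseq}.1, the same holds for $W_0\to W$.
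\end{proof}

\begin{lemma}\label{lemfix}
If there is a stable equivalence $j\colon1\to(V,k)$, then $\Fix(k)$ is contractible.
\end{lemma}
\begin{proof}
Regard $k$ as a map of systems $(V,k)\to(V,k)$, with the trivial square. Let $F$ be the equalizer of $k$ and $\id$ among systems. Its underlying type is $\Fix(k)$. Its endomap is $(v,p)\mapsto(kv,\ap_k\,p)$, which is an equivalence by \eqref{eqroll}. So $\Fix(k)$ is equivalent to the telescope of $F$, by Lemma~\ref{lemseq}.1.

Let $F_0\to F$ be the pullback of $j$ along $F\to V$. Then $F_0$ is the equalizer of $kj,j\colon1\rightrightarrows V$, so that $F_0\to1$ is the pullback of $j$ along $kj$. Thus $F_0\to F$ and $F_0\to1$ both induce equivalences of telescopes. The telescope of $1$ is contractible by \eqref{eqline}.
\end{proof}

\begin{lemma}\label{lemsign}
There is a map $Z\to2$, whose two values we denote by $z<0$ and $z\geq0$, such that $-1<0$ and $0\geq0$, and such that $z\geq0$ implies $z+1\geq0$.
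\end{lemma}
\begin{proof}
Consider the family over $S^1$ with fiber $2$ whose monodromy is the swap. Its total type $\tilde S$ is the coequalizer of the identity and the swap of $2$, and hence is again a circle. Point it at one of the two elements of the fiber. The fiber of the composite $1\to\tilde S\to S^1$ is $Z$. It is also the sum of two path types of $\tilde S$, each of which is inhabited and so equivalent to $Z$. Hence $Z\simeq Z+Z$.

Let $Z_-$ and $Z_+$ be two copies of $Z$, and let $\sigma$ be the automorphism
\[Z_-+Z_+\simeq(Z+Z)+Z_+\simeq Z+(Z+Z_+)\simeq Z_-+Z_+.\]
It maps $Z_+$ into $Z_+$. The base point of the middle summand is an element $x$ of $Z_-$ such that $\sigma x$ lies in $Z_+$. By descent, $\sigma$ is the monodromy of a family over $S^1$. Transporting $\sigma x$ in this family defines a map $o\colon Z\to Z_-+Z_+$ with $o(0)=\sigma x$ and $o(z+1)=\sigma o(z)$. In particular $o(-1)=x$. We let $z\geq0$ mean that $o(z)$ lies in $Z_+$.
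\end{proof}

\begin{proposition}\label{propnil}
There are representable types $J$ and $J_0$, a point of $J$ and an equivalence $J\simeq J_0+J$ with the following property. For every pointed representable type $\Phi$, the endomap
\[k\colon J\ltimes\Phi\simeq(J_0\ltimes\Phi)\vee(J\ltimes\Phi)\longrightarrow J\ltimes\Phi\]
which projects onto the second wedge summand has a contractible type of fixed points.
\end{proposition}
\begin{proof}
Put $Q=\{a:Z\mid a\geq0\}$ and $Q_z=\{a:Q\mid a-z<0\}$. By Lemma~\ref{lemsign} and \eqref{eqarith} we have $Q_z\subseteq Q_{z+1}$, the type $Q_0$ is empty, and $Q_1$ contains $0$. We let $J=\colim_zQ_z$, pointed by this element of $Q_1$.

Let $\delta$ be the pointed endomap of $1+Q$ which sends $a$ to $a-1$ if $a-1\geq0$, and to the base point otherwise. By \eqref{eqarith} it maps $1+Q_{z+1}$ into $1+Q_z$. Hence the subtypes $1+Q_z$ form a sequence of pointed systems whose squares have pointed diagonal fillers. All coherences here are automatic, since we are dealing with subtypes of the single system $1+Q$.

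Smashing with $\Phi$ gives a sequence of systems $Q_z\ltimes\Phi$ with diagonal fillers. Its term at $0$ is contractible. Since $\colim_z1\simeq1$ and colimits commute, its colimit is $J\ltimes\Phi$. The endomap of this colimit is $\delta_\infty\wedge\Phi$, where $\delta_\infty$ is the endomap of $1+J\simeq\colim_z(1+Q_z)$ induced by $\delta$. By Lemmas~\ref{lemfiller} and \ref{lemfix}, the type $\Fix(\delta_\infty\wedge\Phi)$ is contractible.

It remains to describe $\delta_\infty$. We have
\[J\simeq\sum_{a:Q}L(a),\qquad L(a)=\colim_z\,(a-z<0).\]
Write $J=J_0+J_1$, according to whether $a-1<0$ or $a-1\geq0$. Then $\delta_\infty$ sends $J_0$ to the base point. It maps $J_1$ to $J$ over the equivalence $a\mapsto a-1$ from $\{a:Q\mid a-1\geq0\}$ to $Q$. On fibers it is the map $L(a)\to L(a-1)$ induced by implications of propositions. By \eqref{eqarith}, the sequence defining $L(a-1)$ is the shift of the sequence defining $L(a)$, so this map is an equivalence by Lemma~\ref{lemseq}.2. Hence $\delta_\infty$ restricts to an equivalence $J_1\simeq J$. For the resulting equivalence $J\simeq J_0+J$ we have $k=\delta_\infty\wedge\Phi$.
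\end{proof}

\section{Local smallness of the canonical fibration}\label{secmain}

We need one more construction, which recovers a path type from a wedge of copies of $N$ indexed by it.

\begin{lemma}\label{lemloops}
Let $A$ be representable, let $a_0,a:A$, and put $X=(a_0=a)$ and $V=(J\times X)\ltimes N$. From these data one can construct maps $i\colon X+1\to\Omega V$ and $r\colon\Omega V\to X+1$ with $ri\sim\id$.
\end{lemma}
\begin{proof}
Let $V\to N$ be the map which is the identity on each copy of $N$. Pull back the family $\mathcal K$ of (N2) along it, and let $\tilde V$ be the total type. Writing $\tilde N$ for the total type of $\mathcal K$, universality shows that $\tilde V$ is the pushout of
\[K\longleftarrow J\times X\times K\longrightarrow J\times X\times\tilde N.\]
We define a map $u\colon\tilde V\to A$ as follows. On $J\times X\times\tilde N$ it is constant at $a_0$. On $K$ it sends $\kappa_1$ to $a$ and all other elements to $a_0$. The required path at $(j,x,\kappa)$ is $x$ if $\kappa=\kappa_1$, and $\refl$ otherwise.

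A loop $\omega:\Omega V$ lifts to a path in $\tilde V$ from $\kappa_0$ to an element $\omega_*\kappa_0$ of the finite type $K$. If $\omega_*\kappa_0=\kappa_1$, then $u$ maps the lift to a path $a_0=a$, and we let $r(\omega)$ be this element of $X$. Otherwise we let $r(\omega)$ be the point of the summand $1$.

Let $j_0$ be the point of $J$. For $x:X$, let $i(x)$ be the loop $\gamma$ in the copy of $N$ indexed by $(j_0,x)$, conjugated by the path that glues this copy to the base point. Its lift runs from $\kappa_0$ to $(j_0,x,\kappa_0)$, then within $\tilde N$ to $(j_0,x,\kappa_1)$, and then to $\kappa_1$. The map $u$ sends these three paths to $\refl$, $\refl$ and $x$. Hence $ri(x)=x$. On the summand $1$ we let $i$ pick the constant loop, which $r$ sends back to that summand because $\kappa_0\neq\kappa_1$.
\end{proof}

\begin{theorem}\label{thmmain}
Let $\C$ be an $\infty$-category with finite limits, universal finite colimits and enough object classifiers. Then $\C$ is locally cartesian closed.
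\end{theorem}
\begin{proof}
We verify \eqref{eqgoal}. Let $T$ and $A$ be representable, and put $B=T\times A$. As we are proving a proposition, we may fix a subuniverse $U$ as in Lemma~\ref{lemrules}.4 which contains $T$, $A$ and $J$. A \emph{code} consists of the following data.
\begin{enumerate}
\item[(a)] A type $E:U$.
\item[(b)] Collapses $q\colon E\to B$ and $k\colon E\to E$.
\item[(c)] A homotopy $qk\sim q$. It induces an endomap $k_b$ of the fiber $V_b$ of $q$ at each $b:B$.
\item[(d)] A proof that $\Fix(k_b)$ is contractible for all $b$. The center of contraction provides a base point of $V_b$.
\item[(e)] An endomap $e_b$ of $\Omega V_b$ for each $b$.
\item[(f)] An equivalence $\varepsilon\colon T+B\simeq\sum_b\Tel(e_b)$.
\end{enumerate}
Given the preceding items, each item ranges over a representable type. This holds for (a) and (f) by Lemma~\ref{lemrules}.4, for (b) by Proposition~\ref{propcol}, for (c) by Lemma~\ref{lempaths}, and for (d) by Lemma~\ref{lemforall}. Item (e) is a section of a family of path types over $\sum_b\Omega V_b$, so Lemma~\ref{lempaths} applies to it as well. Hence the type $\mathrm{Code}$ of codes is representable.

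A code determines the map
\[T\longrightarrow T+B\xrightarrow{\ \varepsilon\ }\sum_b\Tel(e_b)\longrightarrow B\longrightarrow A.\]
This defines a map $\mathrm{Code}\to A^T$. By Lemma~\ref{lemretract} it suffices to construct a section.

Let $f\colon T\to A$. For $b=(t,a)$ put $X_b=(f(t)=a)$. Then $\sum_bX_b\simeq T$, and the projection to $B$ is the graph $t\mapsto(t,f(t))$. Put
\[V_b=(J\times X_b)\ltimes N\simeq J\ltimes(X_b\ltimes N),\]
and let $k_b$ be the endomap of Proposition~\ref{propnil} for $\Phi=X_b\ltimes N$. Let $E=\sum_bV_b$, let $q\colon E\to B$ be the projection, and let $k$ be the sum of the $k_b$.

The type $E$ is the pushout of $B\leftarrow J\times T\to J\times T\times N$, and so it lies in $U$. This gives (a).

The copies of $N$ form a map $J\times T\to E^N$. Coning off all copies of $N$ in $V_b$ gives the point. Coning off only those indexed by $J_0\times X_b$ gives the wedge summand onto which $k_b$ projects. Sums over $B$ preserve pushouts, so $q$ and $k$ are equivalent under $E$ to the projections
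\[E\to E/(J\times T)\qquad\text{and}\qquad E\to E/(J_0\times T).\]
They are therefore collapses by Lemma~\ref{lemiscollapse}, which gives (b).

For (c) we take the constant homotopy, and (d) is Proposition~\ref{propnil}. The base point of the wedge $V_b$ is a fixed point of $k_b$, so the contraction identifies it with the base point specified in (d).

Lemma~\ref{lemloops} provides maps $i_b\colon X_b+1\to\Omega V_b$ with retractions $r_b$. For (e) we take $e_b=i_br_b$. Lemma~\ref{lemretract} gives equivalences $X_b+1\simeq\Tel(e_b)$, and for (f) we take their sum
\[\varepsilon\colon T+B\simeq\sum_b(X_b+1)\simeq\sum_b\Tel(e_b).\]
This equivalence sends $t:T$ to a point over $(t,f(t))$. So the map determined by our code is $f$, as required.
\end{proof}

We now drop the standing assumptions on $\C$. Following \cite[Definition 3.5]{rasekh}, in the form given in \cite[Corollary 7.8]{stenzel}, an \emph{elementary $\infty$-topos} is an $\infty$-category with finite limits, finite colimits and a subobject classifier, in which every morphism belongs to a closed class whose full subfibration of the canonical fibration is small.

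\begin{corollary}\label{corelementary}
An $\infty$-category is an elementary $\infty$-topos if and only if it has finite limits, universal finite colimits, a subobject classifier and enough object classifiers.
\end{corollary}
\begin{proof}
An elementary $\infty$-topos is locally cartesian closed \cite[Theorem 3.11]{rasekh}, so its finite colimits are universal. It has enough object classifiers because small fibrations are globally small.

Conversely, an $\infty$-category with the listed properties is locally cartesian closed by Theorem~\ref{thmmain}. Over a left exact and locally cartesian closed base, every globally small, full and replete subfibration of the canonical fibration is small \cite[Proposition 7.2]{stenzel}.
\end{proof}

\begin{corollary}\label{corpresentable}
A presentable $\infty$-category $\C$ is an $\infty$-topos if and only if the following two conditions hold.
\begin{enumerate}
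\item Finite colimits in $\C$ are universal.
\item For all sufficiently large regular cardinals $\kappa$, the relatively $\kappa$-compact morphisms of $\C$ have a classifying object.
\end{enumerate}
\end{corollary}
\begin{proof}
By \cite[Theorem 6.1.6.8]{htt}, $\C$ is an $\infty$-topos if and only if Condition 2 holds and all small colimits are universal. So it suffices to show that the two conditions imply local cartesian closedness.

There are arbitrarily large regular cardinals $\kappa$ for which the $\kappa$-compact objects are closed under finite limits \cite[Proposition 5.4.7.4]{htt}. They are always closed under finite colimits. For such $\kappa$, Condition 1 shows that the relatively $\kappa$-compact morphisms are closed under finite limits and finite colimits in each slice. They include all morphisms between $\kappa$-compact objects, and every object is $\kappa$-compact for large $\kappa$. Thus $\C$ has enough object classifiers, and Theorem~\ref{thmmain} applies.
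\end{proof}

\begin{remark}
The theorem does not say that the classifiers themselves can be chosen closed under dependent products, as Shulman's definition \cite{shulmanblog} requires. This can fail. The spaces of cardinality less than $\beth_\omega$ satisfy our hypotheses. Any closed object classifier among them contains $\mathbb Z=\Omega S^1$, and none can contain all of $2^{\mathbb Z},2^{2^{\mathbb Z}},\dots$.

Universality of finite colimits is necessary for the conclusion of the theorem, and we have used it throughout. We do not know whether it follows from the remaining hypotheses.
\end{remark}

\end{document}
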